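\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage[a4paper,left=90pt,right=90pt,bottom=100pt,top=100pt]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\newcommand{\kbar}{\overline{k}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
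\newcommand{\sP}{\mathsf{P}}
\newcommand{\sZ}{\mathsf{Z}}

\title[A short proof of the dimension formula]{A short proof of the dimension formula for affine Deligne-Lusztig varieties in the affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Rapoport's dimension formula for affine Deligne-Lusztig varieties in the affine Grassmannian of any connected reductive group over a finite field by computing the volumes of Newton strata. All groups and all $\sigma$-conjugacy classes are treated at once, with no reduction to the superbasic case. The same argument yields the criterion for non-emptiness.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected reductive group over $k=\mathbb{F}_q$, with a maximal torus $T$ and a Borel subgroup $B=TU$ defined over $k$. We put $F=k((t))$, $L=\kbar((t))$ and $K=G(\kbar[[t]])$, and write $\sigma$ for the Frobenius of $L/F$. A dominant $\mu\in X_*(T)$ and an element $b\in G(L)$ determine the affine Deligne-Lusztig variety
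\[
 X_\mu(b)=\{gK\in G(L)/K;\ g^{-1}b\sigma(g)\in Kt^\mu K\},
\]
a reduced locally closed subscheme of the affine Grassmannian. Up to isomorphism it depends on $b$ only through the $\sigma$-conjugacy class $[b]$. This class is determined by its dominant Newton point $\nu(b)\in X_*(T)_{\mathbb{Q}}^\sigma$ and its Kottwitz point $\kappa(b)\in\pi_1(G)_\sigma$. The $\sigma$-centralizer $J_b$ of $b$ is a reductive group over $F$, and the defect of $b$ is $\defect_G(b)=\rank_FG-\rank_FJ_b$.

For $\lambda\in X_*(T)$ let $[\lambda]$ be its class in $\pi_1(G)_\sigma$ and $\bar\lambda$ the average of its $\sigma$-orbit. We write $x\leq y$ if $y-x$ is a non-negative real combination of simple coroots, and $\rho$ for half the sum of the positive absolute roots. We give a new proof of the following result.

\begin{theorem}\label{thm main}
Let $\nu=\nu(b)$. Then $X_\mu(b)$ is non-empty if and only if $\kappa(b)=[\mu]$ and $\nu\leq\bar\mu$. In this case
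\[
 \dim X_\mu(b)=\langle\rho,\mu-\nu\rangle-\frac12\defect_G(b).
\]
\end{theorem}

The proof of the non-emptiness criterion was completed by Gashi \cite{Ga10}. The dimension formula was conjectured by Rapoport \cite{Ra05}. For split groups, G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR06} reduced it to superbasic elements of $\GL_h$, and Viehmann \cite{Vi06} settled that case. Hamacher \cite{Ha15a} proved it in general. He reduces to superbasic elements of $\mathrm{Res}_{k'/k}\GL_h$, stratifies $X_\mu(b)$ by extended EL-charts and bounds the dimension of each stratum combinatorially. Zhu's proof in mixed characteristic \cite{Zh17} also passes through the superbasic case.

We do not stratify $X_\mu(b)$. In section \ref{sect reduction} a count of fibre dimensions replaces it by the Newton stratum $[b]\cap Kt^\mu K$. The main step is in section \ref{sect volumes}: on a double coset, the Newton point has the same distribution as an elementary invariant read off from the Iwasawa decomposition. The reason is that both invariants descend to Levi subgroups in the same way. Induction then deals with all values except the central one, which takes up the remaining mass. So $\dim X_\mu(b)$ is the maximum of an affine linear function on an explicit set of weights, and section \ref{sect combinatorics} finds this maximum. Apart from standard structure theory, we use the Mirkovi\'c-Vilonen dimension formula, as the earlier proofs do, and a qualitative boundedness theorem of Rapoport and Zink.

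Several steps have precedents. Formulas like that of Theorem \ref{thm reduction} are known from \cite[Thm.~2.23]{He16} and \cite[\S3]{MiV20}, and Lemma \ref{lem orbit} adapts the argument for fundamental alcoves in \cite{GHKR10}. The work closest to section \ref{sect volumes} is that of Kret \cite{Kr11,Kr12}. Building on Clozel's compact traces \cite{Cl90}, he expresses truncated traces of spherical functions through their Satake transforms in order to study Newton strata of Shimura varieties. Theorem \ref{thm volumes} may be viewed as a form without signs of such a formula for the trivial representation. Its proof combines Harish-Chandra's descent with a recursion of Harder-Narasimhan type (cf.\ \cite{LR96}). Zhou and Zhu \cite{ZZ20} used point counts to determine the number of orbits of irreducible components of $X_\mu(b)$, with the dimension formula as an input. Lemma \ref{lem defect} is due to Kottwitz \cite[Thm.~1.9.2]{Ko06} for split groups and to Hamacher \cite[Prop.~3.8]{Ha15b} in general. We prove Theorems \ref{thm reduction} and \ref{thm volumes} and these two lemmas in full.

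\section{Notation and conventions}\label{sect notation}

Let $\Phi\supset\Phi^+\supset\Delta$ be the absolute roots, the positive roots and the simple roots. Put $V=X_*(T)_{\mathbb{R}}$ and let $V_0\subset V$ be the span of the coroots. A dominant $\nu\in V^\sigma$ defines the set $\Delta_\nu=\{\alpha\in\Delta;\ \langle\alpha,\nu\rangle=0\}$ and a standard parabolic subgroup $P_\nu=M_\nu N_\nu$ over $k$, whose Levi factor $M_\nu\supset T$ has simple roots $\Delta_\nu$. When $\nu$ is fixed we drop the index, write $N^-$ for the opposite unipotent radical, and use $\Phi_M$, $\Phi_N$, $W_M$ with their usual meaning.

Let $\Sigma(\mu)\subset X_*(T)$ be the set of weights of the irreducible representation of the complex dual group with highest weight $\mu$. If $\lambda\in\Sigma(\mu)$, then $\mu-\lambda$ is a sum of simple coroots, and $\lambda-\alpha^\vee\in\Sigma(\mu)$ for every root $\alpha$ with $\langle\alpha,\lambda\rangle>0$.

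A subset of $G(L)$ is bounded if it lies in finitely many $K$-double cosets. We use the following known facts.

\begin{enumerate}
\item[(A)] (Kottwitz \cite{Ko85,Ko97}; see \cite{Ko14} for function fields.) Each $g\in G(L)$ has a slope homomorphism $\tilde\nu_g$. This is the rational cocharacter of $G_L$ that induces the slope decomposition for $g\sigma$ on every representation. It is defined, functorially, for all linear algebraic groups over $F$, and
\[
 \tilde\nu_{xg\sigma(x)^{-1}}=x\tilde\nu_gx^{-1},\qquad \tilde\nu_{\sigma(g)}=\sigma(\tilde\nu_g).
\]
Its dominant conjugate is $\nu(g)$. If $g\in Kt^\lambda K$, then $\kappa(g)=[\lambda]$ and $\nu(g)\in\bar\lambda+V_0$. The pair $(\nu(g),\kappa(g))$ determines $[g]$. A class with Newton point $\nu$ contains some $b\in M_\nu(L)$ with $\tilde\nu_b=\nu$, and for such $b$ the group $J_b$ is the $F$-form of $M_\nu$ with Frobenius $\Int(b)\circ\sigma$.

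\item[(B)] (Rapoport-Zink \cite{RZ99}; see \cite[Prop.~5.1]{HV20} for our setting.) Every bounded subset of $[b]$ is contained in $\{g^{-1}b\sigma(g);\ g\in D\}$ for some bounded $D\subset G(L)$.

\item[(C)] (Mirkovi\'c-Vilonen \cite[Thm.~3.2]{MV07}; see \cite[\S2.14]{GHKR06} over $\kbar$.) The variety $(U(L)t^\lambda K\cap Kt^\mu K)/K$ is non-empty if and only if $\lambda\in\Sigma(\mu)$. It then has dimension $\langle\rho,\mu+\lambda\rangle$.

\item[(D)] (Langlands; see \cite[\S1.4]{Ko06}.) For $x\in V$ let $\pr(x)$ be the closest point of the dominant chamber, for a scalar product invariant under the Weyl group and $\sigma$. It is the smallest dominant element $\geq x$. For dominant $\nu$ we have $\pr(x)=\nu$ if and only if $\nu-x\in\sum_{\alpha\in\Delta_\nu}\mathbb{R}_{\geq0}\,\alpha^\vee$.
\end{enumerate}

Let $K_n$ be the kernel of $K\to G(\kbar[t]/t^n)$. Then $G(L)/K_n$ is the set of $\kbar$-points of an ind-scheme of ind-finite type over $k$.

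\begin{definition}
A bounded subset $Z\subset G(L)$ is \emph{admissible} if for some $n$ we have $ZK_n=Z$ and $Z/K_n$ is constructible. We then put $\dim Z=\dim Z/K_n-\dim K/K_n$.
\end{definition}

Let $k_s=\mathbb{F}_{q^s}$ and $F_s=k_s((t))$, and normalize the Haar measure on $G(F_s)$ by $\vol(K\cap G(F_s))=1$. By Lang's theorem, $\vol(Z\cap G(F_s))$ is the number of $k_s$-points of $Z/K_n$ divided by that of $K/K_n$. So for non-empty admissible $Z$ the Lang-Weil estimate gives
\begin{equation}\label{eq lang weil}
 \dim Z=\lim_{s=j!,\ j\to\infty}\ \frac1s\log_q\vol(Z\cap G(F_s)).
\end{equation}
Left and right translates of $Z$ are admissible of the same dimension. For right translates the equality follows from \eqref{eq lang weil}, because $G(F_s)$ is unimodular and each coset $K_ng$ meets some $G(F_s)$.

Finally we recall the usual representative of a class with Newton point $\nu$. Consider the alcove $\fraka=\{x\in V;\ 0<\langle\alpha,x\rangle<1\text{ for all }\alpha\in\Phi_M^+\}$ of $M=M_\nu$.

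\begin{lemma}\label{lem representative}
The class contains an element $b=t^\eta\dot w$, with $\eta\in X_*(T)$ and $\dot w\in M(\kbar)$ a lift of some $w\in W_M$, such that
\begin{enumerate}
\item $\nu$ is the average of the $w\sigma$-orbit of $\eta$, and $(b\sigma)^l=t^{l\nu}\sigma^l$ for some $l>0$;
\item the map $x\mapsto\eta-\nu+w\sigma(x)$ preserves $\fraka$ and fixes a point $z\in\fraka$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $b'\in M(L)$ in the class with $\tilde\nu_{b'}=\nu$. The stabilizer of $\fraka$ in $X_*(T)\rtimes W_M$ surjects onto $\pi_1(M)$. Choose $(\eta,w)$ in it such that $b=t^\eta\dot w$ and $b'$ have the same Kottwitz point in $M$. Let $\nu_1$ be the average of the $w\sigma$-orbit of $\eta$. For sufficiently divisible $l$ we have $(b\sigma)^l=t^{l\nu_1}\sigma^l$, so $\tilde\nu_b=\nu_1$, and the $l$-th power of $x\mapsto\eta+w\sigma(x)$ is translation by $l\nu_1$. This translation preserves $\fraka$, so $\nu_1$ is central in $M$. Now (A), applied to $M$, gives $\nu_1=\nu$ and $[b]=[b']$. The map in (2) has finite order and preserves the convex set $\fraka$, so it has a fixed point there.
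\end{proof}

From now on $b$ is of this form. We put $\theta=\Int(b)\circ\sigma$ and $J=J_b(F)=M(L)^\theta$. By (1) we have $\theta^l=\sigma^l$ on $M(L)$, and so $J\subset G(F_l)$.

\section{Reduction to Newton strata}\label{sect reduction}

Here we compare $X_\mu(b)$ with the Newton stratum $\calN=[b]\cap Kt^\mu K$. By definition, one of them is empty exactly when the other is.

\begin{theorem}\label{thm reduction}
The set $\calN$ is admissible. If it is non-empty, then
\[
 \dim\calN=\dim X_\mu(b)+\langle2\rho,\nu\rangle.
\]
\end{theorem}

Put $\phi(g)=g^{-1}b\sigma(g)=g^{-1}\theta(g)b$. The fibres of $\phi:G(L)\to[b]$ are the cosets $Jg$. We first compute the image of a small subgroup.

Fix parametrizations $u_\alpha$ of the root groups over $\kbar$, and call $\val(a)-\langle\alpha,z\rangle$ the depth of $u_\alpha(a)$. For an integer $r\geq1$ let $H_r$ be generated by $T(L)\cap K_r$ and all $u_\alpha(a)$ of depth at least $r$. These are the Moy-Prasad subgroups \cite{MP94} attached to $z$. They form a basis of neighbourhoods of $1$ in the $t$-adic topology, and $H_{2r}$ is normal in $H_r$ with abelian quotient. Moreover $H_r=H_r^+H_r^0H_r^-$, where the factors are the intersections with $N(L)$, $M(L)$ and $N^-(L)$, and $H_r^\pm$ is the product of its root subgroups.

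We have $\theta(u_\alpha(a))=u_\beta(a')$ with $\beta=w\sigma(\alpha)$ and $\val(a')=\val(a)+\langle\beta,\eta\rangle$. By Lemma \ref{lem representative}(2), this means that $\theta$ adds $\langle\alpha,\nu\rangle$ to the depth. Hence $\theta(H_r^0)=H_r^0$, while $\theta$ contracts $H_r^+$ and $\theta^{-1}$ contracts $H_r^-$. Since $w\sigma$ permutes $\Phi_N$, we also obtain
\begin{equation}\label{eq index}
 \dim H_r^+/\theta(H_r^+)=\sum_{\beta\in\Phi_N}\langle\beta,\eta\rangle=\sum_{\beta\in\Phi_N}\langle\beta,\nu\rangle=\langle2\rho,\nu\rangle.
\end{equation}

\begin{lemma}\label{lem orbit}
Let $H=H_r$. Then $\phi(H)=Hb\sigma(H)$, and this set is admissible of dimension $\dim H+\langle2\rho,\nu\rangle$. In particular, $\sigma$-conjugacy classes are $t$-adically open.
\end{lemma}

\begin{proof}
Let $h=h_+h_0h_-\in H$. The convergent products
\[
 x_+=\bigl(h_+\,\theta(h_+)\,\theta^2(h_+)\cdots\bigr)^{-1},\qquad x_-=\cdots\theta^{-2}(h_-)\,\theta^{-1}(h_-)
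\]
lie in $H$ and satisfy $x_\pm^{-1}\theta(x_\pm)=h_\pm$. Lang's theorem for $H_r^0/H_{2r}^0$ gives $x_0\in H_r^0$ with $x_0^{-1}\theta(x_0)\in h_0H_{2r}$. The images of $x_+,x_0,x_-$ under $\theta$ also lie in $H$, and $H/H_{2r}$ is abelian. So $x=x_+x_0x_-$ satisfies $xh\theta(x)^{-1}\in H_{2r}$. Repeating this with $2r,4r,\ldots$ and passing to the limit, we find $x\in H$ with $h=x^{-1}\theta(x)$. Thus $Hb\subset\phi(H)$. As $h_1b\sigma(h_2)=h_2^{-1}(h_2h_1b)\sigma(h_2)$, it follows that $\phi(H)=Hb\sigma(H)$.

Now $\phi(H)b^{-1}=H\theta(H)=H_r^+\theta(H)$ is the union of the cosets of $\theta(H)$ parametrized by $H_r^+/\theta(H_r^+)$. We conclude by \eqref{eq index} and $\dim\theta(H)=\dim H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm reduction}]
We may assume $\calN\neq\emptyset$. For a finite union $D$ of $K$-double cosets, the set $Y=D\cap\phi^{-1}(Kt^\mu K)$ is admissible, and $\dim X_\mu(b)=\sup_D\dim Y$. By (B) we have $\phi(Y)=\calN$ for all large $D$. It suffices to show, for each such $D$, that $\calN$ is admissible of dimension $\dim Y+\langle2\rho,\nu\rangle$.

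Since $Y$ is bounded, we can choose first $H=H_r$ and then $n$ such that $K_n\subset g^{-1}Hg\subset K$ for all $g\in Y$. Then $HY=Y$. Put $C=\phi(H)=Hb\sigma(H)$ and
\[
 \Gamma=\{(g,y)\in Y\times Kt^\mu K;\ gy\sigma(g)^{-1}\in C\}.
\]
By the choice of $n$, this set is stable under right multiplication by $K_n\times K_n$. Its image in $Y/K_n\times Kt^\mu K/K_n$ is constructible, because $C$ is admissible and $(g,y)\mapsto gy\sigma(g)^{-1}$ is a morphism.

The fibre of $\Gamma$ over $g\in Y$ is $g^{-1}C\sigma(g)=\phi(Hg)$, of dimension $\dim C$. In particular the second projection has image $\phi(HY)=\calN$, which is therefore admissible by Chevalley's theorem.

The fibre over $y=\phi(g_0)$, with $g_0\in Y$, is
\[
 \{g\in Y;\ \phi(g_0g^{-1})\in\phi(H)\}=Y\cap HJg_0.
\]
This is the union of the cosets $Hjg_0$ with $j\in J\cap Yg_0^{-1}$. These $j$ form a bounded, hence relatively compact, subset of $G(F_l)$. So there are finitely many such cosets, and the fibre has dimension $\dim H$.

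Computing the dimension of $\Gamma/(K_n\times K_n)$ from both projections gives $\dim Y+\dim C=\dim\calN+\dim H$. Now apply Lemma \ref{lem orbit}.
\end{proof}

\section{Volumes of Newton strata}\label{sect volumes}

By the Iwasawa decomposition, each $g\in G(L)$ lies in $U(L)t^\lambda K$ for a unique $\lambda\in X_*(T)$. We put
\[
 \nu'(g)=\pr(\bar\lambda)\in V^\sigma.
\]
For $\GL_h$ this is the concave hull of the polygon with slopes $\lambda_1,\ldots,\lambda_h$.

Fix $s$ such that $T$ splits over $k_s$. We write $\sG,\sP,\sM,\ldots$ for groups of $F_s$-points and put $\sK=K\cap\sG$. By the Cartan decomposition, the $\sK$-double cosets are the sets $\sZ=\sG\cap Kt^\mu K$. For dominant $\nu\in V^\sigma$ let
\[
 \sG[\nu]=\{g\in\sG;\ \nu(g)=\nu\},\qquad \sG[\nu]'=\{g\in\sG;\ \nu'(g)=\nu\}.
\]
Newton points are still taken with respect to $\sigma$. Both sets are open, the first by Lemma \ref{lem orbit}.

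\begin{theorem}\label{thm volumes}
For every double coset $\sZ$ and every dominant $\nu\in V^\sigma$,
\[
 \vol(\sZ\cap\sG[\nu])=\vol(\sZ\cap\sG[\nu]').
\]
\end{theorem}

\begin{proof}
We use induction on $\dim G$. Each side vanishes for all but finitely many $\nu$, and its sum over all $\nu$ is $\vol(\sZ)$. Both sides vanish unless $\nu\in\bar\mu+V_0$, and this affine space contains just one central point. It is therefore enough to treat non-central $\nu$.

So $P=P_\nu=MN$ is a proper parabolic subgroup. Put $\sP[\nu]=\sM[\nu]\sN$ and $\sP[\nu]'=\sM[\nu]'\sN$, and let $\vol_P$ be a left Haar measure on $\sP$. The function $m\mapsto\int_{\sN}1_{\sZ}(mn)\,dn$ on $\sM$ is a finite linear combination of characteristic functions of $(\sM\cap\sK)$-double cosets. Thus the theorem for $M$ gives
\begin{equation}\label{eq levi}
 \vol_P(\sZ\cap\sP[\nu])=\vol_P(\sZ\cap\sP[\nu]').
\end{equation}
We show that for a suitable normalization these are the two volumes in question.

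Let $\Lambda=\sN^-\cap K_1$, and let $\gamma_1,\ldots,\gamma_d\in G(k_s)$ represent $P(k_s)\backslash G(k_s)$. We have $\sG=\sP\sK$ and $\sG\cap K_1=(\sP\cap K_1)\Lambda$, so $R=\coprod_i\Lambda\gamma_i\subset\sK$ is a set of representatives for $\sP\backslash\sG$. We normalize $\vol_P(A)=d\cdot\vol(A\Lambda)$. By (D), the fibre of $\pr$ over $\nu$ is the same for $M$ as for $G$. Hence $\sG[\nu]'=\sP[\nu]'R$, and the right hand side of \eqref{eq levi} equals $\vol(\sZ\cap\sG[\nu]')$. For the left hand side we need two claims.

\begin{claim}
The map $\psi(p,x)=x^{-1}p\sigma(x)$ is a bijection $\sP[\nu]\times R\to\sG[\nu]$.
\end{claim}

For $g\in\sG$ let $Q_g$ be the parabolic subgroup given by the non-negative weights of $\tilde\nu_g$. By (A) it is defined over $F_s$ and satisfies $Q_{xg\sigma(x)^{-1}}=xQ_gx^{-1}$ and $g\sigma(Q_g)g^{-1}=Q_g$. If $g\in\sG[\nu]$, then $Q_g$ is conjugate to $P$, so $xQ_gx^{-1}=P$ for a unique $x\in R$. It remains to check that
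\[
 \{g\in\sG[\nu];\ Q_g=P\}=\sP[\nu].
\]
The set on the left consists of those $g$ for which $\tilde\nu_g$ is $P$-conjugate to $\nu$. Such $g$ normalize $P$, so they lie in $\sP$. For any $g=mn\in\sP$, the rational cocharacter $\tilde\nu_g$ factors through $P$, hence through a Levi factor of $P$. It is thus $P$-conjugate to its projection $\tilde\nu_m$ to $M$. So it is $P$-conjugate to $\nu$ if and only if $m\in\sM[\nu]$. This proves the claim.

\begin{claim}
For open $A\subset\sP[\nu]$ we have $\vol\psi(A\times\Lambda)=\vol(A\Lambda)$.
\end{claim}

We regard all groups as analytic manifolds over $F$. As $\sigma$ is $F$-linear on $F_s$, it is an analytic automorphism of $\sG$ whose differential is $\sigma$. Compare $\psi$ with the analytic isomorphism $\psi_0:A\times\Lambda\to A\Lambda$, $(p,x)\mapsto p\sigma(x)$. Up to left and right translations, which preserve the measure on $\sG$, their differentials at $(p,x)$ are the following maps $\mathfrak p\oplus\mathfrak n^-\to\mathfrak g$ between the Lie algebras over $F_s$:
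\[
 d\psi(X,Y)=X+\sigma(Y)-\Ad(p)^{-1}Y,\qquad d\psi_0(X,Y)=X+\sigma(Y).
\]
The ratio of their determinants is
\[
 \det\nolimits_F\bigl(1-(\Ad(p)\sigma)^{-1}\bigm|\mathfrak g/\mathfrak p\bigr).
\]
Since $Q_p=P$, all slopes of $\Ad(p)\sigma$ on $\mathfrak g/\mathfrak p$ are negative. Its inverse is therefore topologically nilpotent, and the ratio is a unit. As $\psi$ is injective, the claim follows from the change of variables formula.

Take $A=\sZ\cap\sP[\nu]$. By Claim 1, the set $\sZ\cap\sG[\nu]$ is the disjoint union of the $d$ sets $\gamma_i^{-1}\psi(A\times\Lambda)\sigma(\gamma_i)$. By Claim 2 its volume is $\vol_P(A)$, the left hand side of \eqref{eq levi}.
\end{proof}

We return to $\nu=\nu(b)$ and put $\Sigma(\mu,\nu)=\{\lambda\in\Sigma(\mu);\ \pr(\bar\lambda)=\nu\}$.

\begin{corollary}\label{cor minimum}
Assume $\kappa(b)=[\mu]$. Then $X_\mu(b)\neq\emptyset$ if and only if $\Sigma(\mu,\nu)\neq\emptyset$, and in this case
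\[
 \dim X_\mu(b)=\langle\rho,\mu-\nu\rangle-\min_{\lambda\in\Sigma(\mu,\nu)}\langle\rho,\nu-\lambda\rangle.
\]
\end{corollary}

\begin{proof}
By (A) we have $\calN=\{g\in Kt^\mu K;\ \nu(g)=\nu\}$. By (C), the set $\calN'=\{g\in Kt^\mu K;\ \nu'(g)=\nu\}$ is the union over $\lambda\in\Sigma(\mu,\nu)$ of non-empty admissible sets of dimension $\langle\rho,\mu+\lambda\rangle$. Theorem \ref{thm volumes} and \eqref{eq lang weil} show that $\calN$ and $\calN'$ are either both empty or of the same dimension. Now use Theorem \ref{thm reduction}.
\end{proof}

\section{Combinatorics for weights}\label{sect combinatorics}

It remains to compute the minimum in Corollary \ref{cor minimum}. In the next two lemmas we assume $\kappa(b)=[\mu]$, that is, $[\eta]=[\mu]$. Let $\omega_\alpha\in\mathbb{Q}\Phi$, for $\alpha\in\Delta$, be the fundamental weights. For a $\sigma$-orbit $O\subset\Delta$ put $\omega_O=\sum_{\alpha\in O}\omega_\alpha$, so that $\rho=\sum_O\omega_O$. Each $\omega_O$ is $\sigma$-invariant and integral on coroots. Hence there is a unique $c_O\in[0,1)$ with
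\begin{equation}\label{eq congruence}
 c_O\equiv\langle\omega_O,\nu-\eta\rangle\equiv\langle\omega_O,\nu-\lambda\rangle\pmod{\mathbb{Z}}\qquad\text{for all }\lambda\in\Sigma(\mu).
\end{equation}
If $O\not\subset\Delta_\nu$, then $\omega_O$ is $w\sigma$-invariant, so $c_O=0$ by Lemma \ref{lem representative}(1).

The weight in the following lemma lifts the integral approximation of $\nu$ considered in \cite{HV18}.

\begin{lemma}\label{lem weight}
If $\nu\leq\bar\mu$, there is $\lambda\in\Sigma(\mu,\nu)$ with $\langle\omega_O,\nu-\lambda\rangle=c_O$ for all $O$.
\end{lemma}

\begin{proof}
Consider the $\lambda\in\Sigma(\mu)$ with $\langle\omega_O,\lambda-\nu\rangle>-1$ for all $O$. The weight $\mu$ is one of them. Choose one for which $\langle\rho,\lambda\rangle$ is minimal, and write
\[
 y=\bar\lambda-\nu=\sum_{\alpha\in\Delta}y_\alpha\alpha^\vee,\qquad\text{where } y_\alpha=\frac{\langle\omega_O,\lambda-\nu\rangle}{|O|}\text{ for }\alpha\in O.
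\]
Suppose that $y^+=\sum_{y_\alpha>0}y_\alpha\alpha^\vee$ is non-zero. Distinct simple coroots have non-positive scalar product, so $(y^+,y)\geq(y^+,y^+)>0$. Hence some $\alpha$ has $y_\alpha>0$ and $\langle\alpha,y\rangle>0$. Since $\nu$ is dominant, $\langle\alpha,\bar\lambda\rangle>0$. After moving $\alpha$ within its $\sigma$-orbit we have $\langle\alpha,\lambda\rangle>0$. Then $\lambda-\alpha^\vee$ lies in $\Sigma(\mu)$, and it still satisfies our inequalities because $y_\alpha>0$. This contradicts minimality.

So $\langle\omega_O,\nu-\lambda\rangle$ lies in $[0,1)$ for all $O$, and equals $c_O$ by \eqref{eq congruence}. As $c_O=0$ for $O\not\subset\Delta_\nu$, we get $\pr(\bar\lambda)=\nu$ from (D).
\end{proof}

\begin{lemma}\label{lem defect}
We have $\sum_Oc_O=\frac12\defect_G(b)$.
\end{lemma}

\begin{proof}
Following \cite{Ko06}, we express both sides through the eigenvalues of $w\sigma$.

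We have $\rank_FG=\dim V^\sigma$. Let $V_Z=V^{W_M}$. The centre of $J_b$ has $F$-rank $\dim V_Z^{w\sigma}$. The semisimple $F$-rank of $J_b$ is the dimension of its reduced building. This building is of pure dimension, and it is the fixed locus of $\theta$ in the reduced building of $M_L$ (\cite[2.6.1]{Ti79}). The fixed points in the $\theta$-stable alcove $\fraka/V_Z$ form a non-empty open subset of it, of dimension $\dim(V/V_Z)^{w\sigma}$. Thus $\rank_FJ_b=\dim V^{w\sigma}$. As $w$ acts trivially on $V/V_0$,
\begin{equation}\label{eq defect}
 \defect_G(b)=\dim V_0^\sigma-\dim V_0^{w\sigma}.
\end{equation}

For a weight $\chi$ let $e^\chi$ be the function $x\mapsto\exp(2\pi i\langle\chi,x\rangle)$ on $V$. For $\alpha\in\Delta$ put $f_\alpha=\sum_{\chi\in W_M\omega_\alpha}e^\chi$. The Jacobian $\det\bigl(\frac{1}{2\pi i}\partial_{\beta^\vee}f_\alpha\bigr)_{\alpha,\beta\in\Delta}$ is anti-invariant under $W_M$. It is the sum of $e^\rho$ and of multiples of terms $e^{\rho-\delta}$, with $\delta$ a non-zero sum of roots in $\Delta_\nu$. No such $\rho-\delta$ is strictly dominant for $M$, since $\langle\delta,\alpha^\vee\rangle\geq1$ for some $\alpha\in\Delta_\nu$. So the Jacobian equals
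\[
 \sum_{v\in W_M}\sgn(v)e^{v\rho}=e^\rho\prod_{\alpha\in\Phi_M^+}(1-e^{-\alpha}),
\]
which has no zero on $\fraka$. Hence the differentials $df_\alpha$ at $z$ form a basis of the complexified dual of $V_0$.

Roots of $M$ take integral values on $\eta-\nu$, so
\[
 f_{\sigma\alpha}(\eta-\nu+w\sigma(x))=e^{\omega_{\sigma\alpha}}(\eta-\nu)\cdot f_\alpha(x).
\]
Differentiating at the fixed point $z$ gives $df_{\sigma\alpha}\circ w\sigma=e^{\omega_{\sigma\alpha}}(\eta-\nu)\cdot df_\alpha$. By \eqref{eq congruence}, the characteristic polynomial of $w\sigma$ on $V_0$ is therefore $\prod_O\bigl(X^{|O|}-\exp(-2\pi ic_O)\bigr)$. Its roots are the numbers $\exp(-2\pi i\vartheta)$ with $\vartheta=(c_O+j)/|O|\in[0,1)$ and $0\leq j<|O|$. The polynomial is real, so the multiset of non-zero $\vartheta$ is symmetric about $\frac12$. Summing all $\vartheta$ gives
\[
 \sum_O\Bigl(c_O+\frac{|O|-1}{2}\Bigr)=\frac12\bigl(|\Delta|-\dim V_0^{w\sigma}\bigr).
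\]
The number of orbits is $\dim V_0^\sigma$, so the lemma follows from \eqref{eq defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Suppose $X_\mu(b)\neq\emptyset$. Then $\kappa(b)=[\mu]$ by (A), and Corollary \ref{cor minimum} provides some $\lambda\in\Sigma(\mu,\nu)$. From $\bar\lambda\leq\bar\mu$ and (D) we get $\nu=\pr(\bar\lambda)\leq\bar\mu$.

Conversely, let $\kappa(b)=[\mu]$ and $\nu\leq\bar\mu$. Every $\lambda\in\Sigma(\mu,\nu)$ satisfies $\bar\lambda\leq\nu$, so $\langle\omega_O,\nu-\lambda\rangle\geq c_O$ for all $O$ by \eqref{eq congruence}. By Lemma \ref{lem weight}, the set $\Sigma(\mu,\nu)$ contains an element for which all of these are equalities. With Lemma \ref{lem defect} we obtain
\[
 \min_{\lambda\in\Sigma(\mu,\nu)}\langle\rho,\nu-\lambda\rangle=\sum_Oc_O=\frac12\defect_G(b).
\]
By Corollary \ref{cor minimum}, $X_\mu(b)$ is non-empty of dimension $\langle\rho,\mu-\nu\rangle-\frac12\defect_G(b)$.
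\end{proof}

\end{document}
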